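\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\dist{\operatorname{dist}}
\def\Lip{\operatorname{Lip}}
\def\Id{\operatorname{Id}}
\def\e{\epsilon}
\def\la{\lambda}
\def\ph{\varphi}
\def\ch{C^{1+\text{H\"older}}}

\begin{document}

\title[Optimal regularity for periodic approximation]
{Optimal regularity for periodic approximation of Lyapunov exponents over non-uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism of a compact manifold with a hyperbolic ergodic measure, and let $\A$ be a matrix cocycle over $f$. Kalinin and Sadovskaya approximated the Lyapunov exponents of $\A$ by those of hyperbolic periodic orbits when $Df$ and $\A$ are H\"older. We find the exact regularity that this requires. For the modulus of continuity $r^{\alpha(\log 1/r)}$ with non-increasing $\alpha$, the theorem holds if and only if $\sum\alpha(T_j)=\infty$, where $T_{j+1}=2^{T_j}$. The condition is sharp for $\A$ and for $Df$ separately. When it fails, there is even a diffeomorphism with a hyperbolic measure and no hyperbolic periodic points. For approximation by norms of Banach cocycles the exact condition is a weaker one, $\sum\alpha(2^j)=\infty$.
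\end{abstract}

\maketitle

\section{Introduction and statements of the results}

By a theorem of Katok \cite{Kt80}, a $\ch$ diffeomorphism with a hyperbolic measure has hyperbolic periodic orbits. Wang and Sun \cite{WS} proved that these orbits also recover the Lyapunov exponents of the measure. The analogous statement for H\"older matrix cocycles is due to Kalinin \cite{K11} when the base is uniformly hyperbolic, and to Kalinin and Sadovskaya \cite{KS18} for an arbitrary hyperbolic measure. There are versions for Banach cocycles \cite{KS19,KS18} and for semi-invertible cocycles \cite{B,BD}, and versions with horseshoes in place of periodic orbits \cite{ZC}. All of them assume H\"older continuity.

Some assumption of this kind is needed. Bochi \cite{Bo} constructed a continuous cocycle over the doubling map for which periodic approximation fails, and examples of Pugh \cite{Pu} and of Bonatti, Crovisier and Shinohara \cite{BCS} show that Pesin theory fails in the class $C^1$. Positive results without H\"older continuity have been obtained from additional structure: invariant holonomies for the cocycle \cite{BLR}, or a dominated or continuous splitting for the base \cite{Ge,CMZ}.

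In this paper we determine which moduli of continuity suffice when no such structure is given. We weaken the H\"older hypotheses in both theorems of \cite{KS18} and show that the new conditions are optimal.

Throughout, $f$ is a diffeomorphism of a compact Riemannian manifold $X$ without boundary. For a Banach space $V$, the group $GL(V)$ carries the metric $\|A-B\|+\|A^{-1}-B^{-1}\|$. A continuous map $x\mapsto\A_x$ from $X$ to $GL(V)$ generates the \emph{cocycle} $\A^n_x=\A_{f^{n-1}x}\cdots\A_x$. An ergodic invariant probability measure is \emph{hyperbolic} if $Df$ has no zero Lyapunov exponent with respect to it. We write $\mu_p$ for the invariant probability measure on the orbit of a periodic point $p=f^kp$. The exponents of a matrix cocycle for $\mu_p$ are the numbers $k^{-1}\log|z|$, where $z$ runs over the eigenvalues of $\A^k_p$.

\begin{definition}
A \emph{gauge} is an unbounded non-decreasing function $\ph:[0,\infty)\to[0,\infty)$. We put $\alpha(t)=\ph(t)/t$, and call $\ph$ \emph{regular} if, for large $t$, the function $\alpha$ is non-increasing and at most $1$. A map $h$ from $X$ to a metric space is \emph{$\ph$-continuous} if there is $M$ such that
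$$
\dist(h(x),h(y))\le Me^{-\ph(t)}\quad\text{whenever }\ \dist(x,y)\le e^{-t},\ t\ge0.
$$
For a regular gauge, $f$ is of class $C^{1+\ph}$ if $Df$ is $\ph$-continuous in local charts.
\end{definition}

A regular gauge satisfies $\ph(t)\le t$ and $\ph(t+c)\le\ph(t)+c$ for $c\ge 0$ and large $t$, so the class $C^{1+\ph}$ does not depend on the charts. H\"older continuity is the case of constant $\alpha$. Let $T_0=1$ and $T_{j+1}=2^{T_j}$. Our two conditions are
\begin{equation}\tag{T}\label{T}
\sum_j\alpha(T_j)=\infty
\end{equation}
and
\begin{equation}\tag{D}\label{D}
\sum_j\alpha(2^j)=\infty,\quad\text{or equivalently}\quad\int_1^\infty\frac{\ph(t)}{t^2}\,dt=\infty.
\end{equation}
For example, let $\log^*$ be the piecewise linear function with $\log^*T_j=j$, and let $s>0$. The gauge equal to $t/(\log^*t)^s$ for large $t$ satisfies \eqref{T} exactly when $s\le1$. The gauge $t/(\log t)^s$ never satisfies \eqref{T}, and it satisfies \eqref{D} exactly when $s\le1$.

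\begin{theorem}\label{fin}
Let $\ph$ be a regular gauge satisfying \eqref{T}. Let $f$ be a $C^{1+\ph}$ diffeomorphism of $X$, let $\mu$ be a hyperbolic ergodic measure for $f$, and let $\A$ be a $\ph$-continuous $GL(d,\R)$-valued cocycle over $f$.

Then there is a sequence of hyperbolic periodic points $p$ along which $\mu_p\to\mu$ in the weak$^*$ topology and all Lyapunov exponents of $\A$ and of $Df$ for $\mu_p$, listed with multiplicities, converge to those for $\mu$.
\end{theorem}

For a $GL(V)$-valued cocycle and an ergodic measure $\mu$, the upper and lower exponents are the almost everywhere limits
$$
\la_+(\A,\mu)=\lim_{n\to\infty} n^{-1}\log\|\A^n_x\|,\qquad
\la_-(\A,\mu)=\lim_{n\to\infty} n^{-1}\log\|(\A^n_x)^{-1}\|^{-1}.
$$
In infinite dimensions they need not be limits of periodic exponents \cite{KS19}, so one uses the norms of the return operators instead. This kind of approximation needs less regularity.

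\begin{theorem}\label{inf}
Let $\ph$ be any gauge satisfying \eqref{D}. Let $f$ be a $\ch$ diffeomorphism of $X$, let $\mu$ be a hyperbolic ergodic measure for $f$, and let $\A$ be a $\ph$-continuous $GL(V)$-valued cocycle over $f$.

Then for all $\e>0$ and $N\in\N$ there is a hyperbolic periodic point $p=f^kp$ with $k>N$ such that
$$
\big|\la_+(\A,\mu)-k^{-1}\log\|\A^k_p\|\big|<\e,\qquad
\big|\la_-(\A,\mu)-k^{-1}\log\|(\A^k_p)^{-1}\|^{-1}\big|<\e.
$$
\end{theorem}

The next theorem shows that both conditions on the cocycle are necessary. By \cite{Kt80}, see also \cite[Chapter 15]{BP}, it applies to every $\ch$ diffeomorphism with a non-atomic hyperbolic ergodic measure.

\begin{theorem}\label{sharp}
Let $f$ be a $C^1$ diffeomorphism of $X$ with a transverse homoclinic point. Suppose that either
\begin{itemize}
\item[(a)] $\ph$ is a regular gauge for which \eqref{T} fails, or
\item[(b)] $\ph$ is a gauge for which \eqref{D} fails.
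\end{itemize}
Then there are a hyperbolic ergodic measure $\mu$ and a $\ph$-continuous $SL(2,\R)$-valued cocycle $\A$ over $f$ such that $\la_+(\A,\mu)\ge1$, while $\A^k_p$ is unipotent for every $p=f^kp$ in $X$. In case {\rm(b)} we have in addition $k^{-1}\log\|\A^k_p\|\to0$ as $k\to\infty$, uniformly in $p=f^kp$.
\end{theorem}

The condition on the base in Theorem \ref{fin} is also necessary.

\begin{theorem}\label{base}
Let $\ph$ be a regular gauge for which \eqref{T} fails. Then there is a $C^{1+\ph}$ diffeomorphism of $\T^2\times S^2$ which has a hyperbolic ergodic measure and has no hyperbolic periodic points.
\end{theorem}

Thus, among regular gauges, \eqref{T} is the exact condition both for periodic approximation of exponents and for Katok's theorem. Both hold for the modulus of continuity $r^{1/\log^*(1/r)}$. Both fail for $r^{1/(\log^*(1/r))^{s}}$ with $s>1$, and hence for Dini and log-H\"older moduli.

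The tower $T_j$ appears for the following reason. An orbit may need time $e^{Cm}$ to return within distance $e^{-m}$ of its starting point, so to close it we must control the Lyapunov norm on all time scales between $m$ and $e^{Cm}$. Lemma \ref{tempered} finds a range of scales on which this is possible. We then compare the periodic orbit with the typical one in the Lyapunov norms of the latter, as in \cite{Kt80,K11,KS18}. For Theorem \ref{inf} we replace the Karlsson--Margulis lemma \cite{KM}, used in \cite{KS18}, by a summable estimate over scales. Our examples follow the general plan of \cite{Bo}: a non-uniformly hyperbolic cocycle on an aperiodic set is approached by cocycles with zero exponents. To control the modulus we use explicit Schr\"odinger cocycles with positive solutions. The use of such cocycles as a source of non-uniform hyperbolicity is classical, see for example \cite{H}.

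\section{Preliminaries}

The letter $C$ denotes constants which may change from line to line.

\subsection{Lyapunov coordinates}\label{coord}
Let $\A$ be a continuous $GL(d,\R)$-valued cocycle or the cocycle $Df$. Let $\la_1<\dots<\la_m$ be its exponents for an ergodic measure $\mu$, with multiplicities $d_1,\dots,d_m$. Call a matrix \emph{$\e$-adapted} if it is block diagonal with blocks $B^{(l)}$ of size $d_l$ satisfying
$$
e^{\la_l-\e}|v|\le|B^{(l)}v|\le e^{\la_l+\e}|v|\quad\text{for all }v\in\R^{d_l}.
$$
We use the Oseledets--Pesin reduction \cite[Section 3.5]{BP}. For each $\e>0$ it gives, on an invariant set of full measure, a measurable family of isomorphisms $\Gamma_x$ from $\R^d$ to the fiber at $x$ and a measurable function $g\ge0$ such that $B_x=\Gamma_{fx}^{-1}\A_x\Gamma_x$ is $\e$-adapted and
\begin{equation}\label{Gamma}
\|\Gamma_x\|\le1,\qquad\|\Gamma_x^{-1}\|\le e^{g(x)},\qquad|g(fx)-g(x)|\le\e.
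\end{equation}

\subsection{Hyperbolic sequences of matrices}
The next two lemmas are standard, and we include their short proofs.

\begin{lemma}\label{max}
Let $B_n=B_n^-\oplus B_n^+$, $n\in\Z$, with respect to a fixed orthogonal splitting. Suppose that $\|B_n^-\|\le e^{-\tau}$ and $\|(B_n^+)^{-1}\|\le e^{-\tau}$, where $\tau>0$. Then every bounded sequence of real or complex vectors satisfies
$$
\sup_n|v_n|\le2(1-e^{-\tau})^{-1}\sup_n|v_{n+1}-B_nv_n|.
$$
\end{lemma}

\begin{proof}
Let $h$ be the supremum on the right and let $R^\pm=\sup|v_n^\pm|$. Then $R^-\le e^{-\tau}R^-+h$ and $R^+\le e^{-\tau}(R^++h)$.
\end{proof}

\begin{lemma}\label{eig}
Suppose that $4\e<\la_{l+1}-\la_l$ for all $l$. There is $\eta>0$ such that the following holds for all $k$. If $B_0,\dots,B_{k-1}$ are $\e$-adapted and $\|\tilde B_i-B_i\|\le\eta$, then for each $l$ the product $\tilde B_{k-1}\cdots\tilde B_0$ has exactly $d_l$ eigenvalues $z$ with $\big|k^{-1}\log|z|-\la_l\big|<2\e$.
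\end{lemma}

\begin{proof}
Extend both sequences periodically, and let $\nu$ be one of the numbers $\la_l\pm2\e$. An eigenvalue of modulus $e^{k\nu}$ would give a bounded non-zero solution of $v_{n+1}=e^{-\nu}\tilde B_nv_n$. For small $\eta$ this contradicts Lemma \ref{max}, applied to $e^{-\nu}B_n$ with $\tau=\e$. Hence no eigenvalue of the product crosses the circles $|z|=e^{k\nu}$ during the linear homotopy from $B_i$ to $\tilde B_i$. At the start of the homotopy the claim is clear.
\end{proof}

\subsection{Closing lemma}
We need Katok's closing lemma only for Theorem \ref{inf}, in the following form.

\begin{lemma}[\cite{Kt80}, see {\cite[Lemma 2.1]{KS18}}]\label{closing}
Let $\mu$ be a hyperbolic ergodic measure of a $\ch$ diffeomorphism $f$. There are a set $\mathcal R$ of positive measure and $\beta,\gamma>0$ with the following property. If $x,f^kx\in\mathcal R$ and $\dist(x,f^kx)<\beta$, then there is a hyperbolic periodic point $p=f^kp$ with $\dist(f^ix,f^ip)\le e^{-\gamma\min\{i,k-i\}}$ for $0\le i\le k$.
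\end{lemma}

\section{Proof of Theorem \ref{fin}}

We first improve the linear bound on the growth of $g$ along orbits given by \eqref{Gamma}.

\begin{lemma}\label{tempered}
Let $g\ge0$ be a finite measurable function with $|g\circ f-g|\le1$. Let $0<a_j\le1$ satisfy $\sum a_j=\infty$, and put
$$
G_j=\{x:\ g(f^ix)\le a_j(T_j+|i|)\ \text{ for all }|i|\le T_{j+2}\}.
$$
Then there is a sequence of indices $j\to\infty$ along which $a_j\ge j^{-2}$ and $\mu(G_j)\to1$.
\end{lemma}

\begin{proof}
A point belongs to at most four of the sets $Y_j=\{T_{j-1}<g\le T_{j+3}\}$, so $\sum\mu(Y_j)\le4$. The sum of the terms $a_j$ with $a_j\ge j^{-2}$ diverges. Hence there is a sequence of indices along which $a_j\ge j^{-2}$ and $\mu(Y_j)/a_j\to0$.

Let $j$ be a large index in this sequence, and suppose that $x\notin G_j$ and $g(x)\le T_j$. Choose $|i|\le T_{j+2}$ with $g(f^ix)>a_js$, where $s=T_j+|i|$. If $|n-i|\le a_js/2$, then $|n|\le 2s$ and
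$$
T_{j-1}\le a_js/2<g(f^nx)\le T_j+|n|\le T_{j+3}.
$$
Thus $f^nx\in Y_j$ for a proportion at least $a_j/10$ of the integers $n\in[-2s,2s]$. The maximal ergodic inequality now gives
$$
\mu(X\setminus G_j)\le\mu\{g>T_j\}+C\mu(Y_j)/a_j\to0.\qedhere
$$
\end{proof}

Let $\chi$ be the least absolute value of an exponent of $Df$. Fix $0<\e\le1/2$ such that $4\e$ is less than $\chi$ and less than all gaps between distinct exponents of $Df$, and of $\A$. Let $\Gamma_x,B_x$ and $\Gamma'_x,B'_x$ be given by Section \ref{coord} for $Df$ and $\A$ respectively, and let $g$ be the sum of the two functions in \eqref{Gamma}. By the theorems of Luzin and Egorov there is a compact set $P$ with $\mu(P)>1/2$ on which $\Gamma$ and $\Gamma'$ are continuous and on which the empirical measures $n^{-1}\sum_{i<n}\delta_{f^ix}$ converge to $\mu$ uniformly.

By \eqref{T}, Lemma \ref{tempered} applies with $a_j=\frac\e2\,\alpha(T_{j+3})$ for large $j$. From now on $j$ tends to infinity along the sequence given by the lemma, and all terms $o(1)$ are uniform in the other variables.

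\medskip
\noindent{\bf Choosing an orbit segment.}
Put $m=T_j$. For large $j$ we have $\mu(P\cap G_j)\ge1/4$. So there is a set $Q\subset P\cap G_j$ of diameter at most $e^{-m}$ with $\mu(Q)\ge C^{-1}e^{-m\dim X}$. Two of the sets $f^{-im}Q$, $0\le i\le1/\mu(Q)$, must intersect. Since $T_{j+2}=2^{2^m}$, for large $j$ we obtain $x$ and $k$ with
$$
x,\,f^kx\in P\cap G_j,\qquad\dist(x,f^kx)\le e^{-m},\qquad m\le k\le T_{j+2}.
$$
For $0\le i\le k$ put
$$
x_i=f^ix,\qquad s_i=m+\min\{i,k-i\},\qquad\delta_i=e^{-\e s_i}.
$$
Both $x_0$ and $x_k$ lie in $G_j$, so $g(x_i)\le a_js_i$. Since $\e m\le\e s_i\le T_{j+3}$ and $\ph$ is regular, $\ph(\e s_i)\ge2a_js_i$. Therefore
\begin{equation}\label{key}
e^{g(x_{i+1})}e^{-\ph(\e s_i)}\le e^{1-a_js_i}\le e^{1-T_j/j^2}=o(1)\quad\text{for }0\le i<k.
\end{equation}

\medskip
\noindent{\bf Closing the segment.}
Consider the charts $\Psi_i=\exp_{x_i}\circ\,\Gamma_{x_i}$ and the maps $h_i=\Psi_{i+1}^{-1}\circ f\circ\Psi_i$, $0\le i<k$. They fix the origin. As $f$ is $C^{1+\ph}$, the estimates \eqref{Gamma} and \eqref{key} give
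\begin{equation}\label{Dh}
\|D_vh_i-B_{x_i}\|=o(1)\quad\text{for }|v|\le\delta_i.
\end{equation}
By continuity of $\Gamma$ on the compact set $P$, the map $\Theta=\Psi_0^{-1}\circ\Psi_k$ satisfies $|\Theta(0)|\le Ce^{-m}$, and $\|D\Theta-\Id\|=o(1)$ on balls of radius $o(1)$ about the origin. We replace $h_{k-1}$ by $\Theta\circ h_{k-1}$. Then \eqref{Dh} remains true, and $|h_{k-1}(0)|\le Ce^{-m}$.

We look for a solution of $v_{i+1}=h_i(v_i)$, $0\le i<k$, with $v_k=v_0$. Note that $\delta_k=\delta_0$. For $u_i=v_i/\delta_i$ the equations become
$$
u_{i+1}-\frac{\delta_i}{\delta_{i+1}}B_{x_i}u_i
=\frac{h_i(\delta_iu_i)-\delta_iB_{x_i}u_i}{\delta_{i+1}},\qquad u_k=u_0.
$$
Write this as $\mathcal Lu=\mathcal N(u)$ in the space of $k$-periodic sequences with the supremum norm. Since $e^{-\e}\le\delta_i/\delta_{i+1}\le e^\e$, Lemma \ref{max} with $\tau=\chi-2\e$ shows that $\mathcal L$ is injective, hence invertible, and that $\|\mathcal L^{-1}\|\le C$ independently of $j$. By \eqref{Dh}, the map $\mathcal N$ has Lipschitz constant $o(1)$ on the unit ball. Also $\|\mathcal N(0)\|\le Ce^{-(1-\e)m}=o(1)$. So for large $j$ the map $\mathcal L^{-1}\mathcal N$ is a contraction of the unit ball. Its fixed point gives a periodic point $p=\Psi_0(v_0)=f^kp$ with
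$$
\dist(f^ip,x_i)\le\delta_i\quad\text{for }0\le i<k.
$$
Since $x\in P$ and $k\to\infty$, it follows that $\mu_p\to\mu$.

\medskip
\noindent{\bf Estimating the exponents.}
The map $D_pf^k$ is conjugate to the product of the matrices $D_{v_i}h_i$. By \eqref{Dh} and Lemma \ref{eig}, for large $j$ the exponents of $Df$ at $p$ are within $2\e$ of those for $\mu$. In particular $p$ is hyperbolic.

Similarly, $\A^k_p$ is conjugate to the product of the matrices
$$
\tilde B_i=(\Gamma'_{x_{i+1}})^{-1}\A_{f^ip}\,\Gamma'_{x_i},\qquad0\le i<k,
$$
where in the last one $\Gamma'_{x_k}$ is replaced by $\Gamma'_{x_0}$. The $\ph$-continuity of $\A$, the estimate \eqref{key}, and the continuity of $\Gamma'$ on $P$ give $\|\tilde B_i-B'_{x_i}\|=o(1)$. By Lemma \ref{eig}, the exponents of $\A$ at $p$ are within $2\e$ of those for $\mu$. Since $\e$ can be arbitrarily small, the theorem follows. \qed

\section{Subadditivity and stability of operator products}

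In this section $\A$ is a continuous $GL(V)$-valued cocycle with $\|\A_x\|\le1$ for all $x$, and $\mu$ is ergodic. For a point $x$, a finite interval $I$ of integers, and $S\subset I$, let
$$
W_I(S)=\sum\log\|\A^{u-s}_{f^sx}\|,
$$
where the sum is over the maximal intervals $[s,u)$ of $I\setminus S$. By submultiplicativity, $W_I(S)\le W_I(S')\le0$ whenever $S\subset S'$. We say that $x$ is \emph{$(n,\theta)$-stable} if
$$
W_{[0,n)}(S)\le\log\|\A^n_x\|+\theta(|S|+2)\quad\text{for all }S\subset[0,n).
$$

\begin{lemma}\label{perturb}
Let $x$ be $(n,\theta)$-stable, where $\theta\ge 0$. If $\|A_i-\A_{f^ix}\|\le v$ for $0\le i<n$ and $nve^{3\theta}\le1/4$, then $\|A_{n-1}\cdots A_0-\A^n_x\|\le\frac12\|\A^n_x\|$.
\end{lemma}

\begin{proof}
Write $A_i=\A_{f^ix}+(A_i-\A_{f^ix})$ and expand the product. The norm of the difference is at most
$$
\sum_{S\ne\emptyset}v^{|S|}e^{W_{[0,n)}(S)}
\le e^{2\theta}\big((1+ve^\theta)^n-1\big)\|\A^n_x\|\le2nve^{3\theta}\|\A^n_x\|.\qedhere
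$$
\end{proof}

\begin{proposition}\label{scales}
Let $n_1,n_2,\dots$ be positive integers, and let $Y_l$ be the set of points which are not $(n_l,2^l)$-stable. Then
$$
\sum_{l\ge1}\frac{2^l}{n_l}\,\mu(Y_l)\le-2\la_+(\A,\mu).
$$
\end{proposition}

\begin{proof}
Fix $x$ and $I=[0,N)$. For $\theta>0$ let $\Phi(\theta)=\max_{S\subset I}(W_I(S)-\theta|S|)$, and let $S_l$ attain the maximum for $\theta=2^l$. We have $\log\|\A^N_x\|\le\Phi\le0$ and $\Phi(2^{l-1})\ge\Phi(2^l)+2^{l-1}|S_l|$. Hence
\begin{equation}\label{tele}
\sum_{l\ge1}2^{l}|S_l|\le-2\log\|\A^N_x\|.
\end{equation}

Suppose that $J=[s,s+n_l)\subset I$ is disjoint from $S_l$, and let $S'=(S_l\cup\{s-1,s+n_l\})\cap I$. For every $S\subset J$, monotonicity of $W_I$ and the choice of $S_l$ give
$$
\begin{aligned}
W_J(S)-W_J(\emptyset)&=W_I(S'\cup S)-W_I(S')\\
&\le W_I(S'\cup S)-W_I(S_l)\le2^l(|S|+2).
\end{aligned}
$$
This means that $f^sx\notin Y_l$. Consequently at most $n_l|S_l|$ integers $s\in[0,N-n_l]$ satisfy $f^sx\in Y_l$. We substitute this into \eqref{tele}, keep finitely many terms, integrate over $x$, and divide by $N$. Letting $N\to\infty$ gives the required bound for every partial sum.
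\end{proof}

\section{Proof of Theorem \ref{inf}}

The cocycle on $V^*$ generated by $\A'_x=(\A_x^{-1})^*$ is $\ph$-continuous, and $\|(\A')^n_x\|=\|(\A^n_x)^{-1}\|$. So it suffices to approximate the upper exponents of $\A$ and $\A'$ at the same periodic point. After multiplying each of the two generators by a constant, we may assume that both have norm at most $1$. Take $\mathcal R,\beta,\gamma$ from Lemma \ref{closing}, and fix a small $\sigma>0$.

\medskip
\noindent{\bf Choosing a scale.}
For $l\ge1$ let $n_l$ be the least positive integer $n$ with $\ph(\gamma\sigma n)\ge4\cdot2^l$. Then $n_l\to\infty$ and
$$
\ph(\gamma\sigma n)\le8+8\sum_{l:\,n_l\le n}2^l\quad\text{for all }n\ge1.
$$
Dividing by $n^2$ and summing over $n$, we see from \eqref{D} that $\sum2^l/n_l=\infty$. The terms smaller than $l^{-2}$ can be discarded without affecting the divergence. By Proposition \ref{scales} there is therefore a sequence of indices $l$ along which $n_l\le l^22^l$ and the measure of the set of points that are $(n_l,2^l)$-stable for both cocycles tends to $1$.

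Let $l\to\infty$ along this sequence, and write $n=n_l$ and $\theta=2^l$. Let $G_l$ be the set of points $y$ which are $(n,\theta)$-stable for $\A$, satisfy
$$
\big|n^{-1}\log\|\A^n_y\|-\la_+(\A,\mu)\big|<\sigma,
$$
and have the same two properties for $\A'$. Then $\mu(G_l)\to1$.

\medskip
\noindent{\bf Choosing a periodic point.}
We select return times as in \cite[Lemma 5.1]{KS18}. Fix a set $Q\subset\mathcal R$ of positive measure and diameter less than $\beta$. Let $Q_l$ consist of the points $x\in Q$ such that $f^kx\in Q$ for some $k$ with
$$
(1+3\sigma)n\le k\le(1+4\sigma)n.
$$
Almost every orbit visits $Q$ with frequency $\mu(Q)>0$, so $\mu(Q_l)\to\mu(Q)$. Put $s=\lceil\sigma n\rceil$. For large $l$ we can choose $x\in Q_l$ with $y=f^sx\in G_l$. Lemma \ref{closing} gives a hyperbolic periodic point $p=f^kp$ with
$$
\dist(f^ix,f^ip)\le e^{-\gamma\sigma n}\quad\text{for }s\le i<s+n.
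$$

\medskip
\noindent{\bf Estimating the norm.}
For these $i$ we have $\|\A_{f^ip}-\A_{f^ix}\|\le v:=Me^{-4\theta}$. Moreover $nve^{3\theta}\le Ml^22^le^{-2^l}\to0$. By Lemma \ref{perturb}, the ratio $\|\A^n_{f^sp}\|/\|\A^n_y\|$ lies between $1/2$ and $3/2$. The remaining $k-n\le4\sigma n$ factors of $\A^k_p$ are uniformly bounded, and so are their inverses. Hence
$$
\big|k^{-1}\log\|\A^k_p\|-\la_+(\A,\mu)\big|\le C\sigma+k^{-1}\log2,
$$
where $C$ does not depend on $\sigma$ or $l$. The same estimate holds for $\A'$. Taking $\sigma$ small and then $l$ large completes the proof. \qed

\section{Counters in a horseshoe and Schr\"odinger cocycles}

In this section $f$ is a $C^1$ diffeomorphism with a transverse homoclinic point. We fix $\sigma\ge1$ such that $f$ and $f^{-1}$ are $e^\sigma$-Lipschitz.

\subsection{Counters}
By the Smale--Birkhoff theorem \cite{KH}, $f$ has a hyperbolic set coded by all concatenations of a periodic loop $\mathsf a$ and a homoclinic loop $\mathsf b$. The eight words $\mathsf{bb}\,\mathsf a^i\,\mathsf b\,\mathsf a^{9-i}$, $1\le i\le8$, have a common length $q$, and their concatenations can be parsed uniquely. This gives a compact set $H_0$ such that $f^q|_{H_0}$ is conjugate to the full shift on the alphabet $\Z/4\Z\times\{0,1\}$, the sets $H_0,\dots,f^{q-1}H_0$ are disjoint, and their union $H$ is a hyperbolic set.

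The \emph{itinerary} of $x\in H$ records, at time $n$, the index $0\le i<q$ with $f^nx\in f^iH_0$ and the zeroth symbol of $f^{n-i}x$. We use two standard facts.
\begin{itemize}
\item[(H1)] There is $C$ such that points of $H$ at distance at most $e^{-Cn}$, $n\ge1$, have the same itinerary on $[-n,n]$. Conversely, the distance between points with the same itinerary on $[-n,n]$ tends to $0$ uniformly as $n\to\infty$.
\item[(H2)] There are $\e_0,\gamma,C>0$ such that if $z\in H$, $x\in X$, and $\dist(f^nx,f^nz)\le\e_0$ for $|n|\le T$, then $\dist(x,z)\le Ce^{-\gamma T}$.
\end{itemize}

\begin{lemma}\label{counter}
Let $P_0=4,P_1,P_2,\dots$ be powers of $2$ such that
$$
4\le P_{j+1}/P_j\le2^{P_j/2^{j+1}}.
$$
Then there are $b\ge1$, non-empty compact invariant sets $H\supset K_0\supset K_1\supset\cdots$, and maps $r_j:K_j\to\Z/P_{j+1}\Z$ with the following properties, where $d_j(x)=\dist(x,K_j)$.
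\begin{itemize}
\item[(i)] $r_j(fx)=r_j(x)+1$, and $r_{j+1}\equiv r_j\pmod{P_{j+1}}$ on $K_{j+1}$.
\item[(ii)] If $x,y\in K_j$ and $\dist(x,y)\le2e^{-bP_j}$, then $r_j(x)=r_j(y)$.
\item[(iii)] If $x\in X$ and $d_j(f^nx)\le e^{-bP_j}$ for $|n|\le T$, then $d_j(x)\le Ce^{-\gamma T}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $P_j\ge4^{j+1}$. Let $Y_j\subset H_0$ consist of the sequences satisfying two rules.
\begin{itemize}
\item The first component at place $n$ is $n\bmod4$.
\item For each $i\le j$ and $c\in\Z$, the second components at the places $n\in[cP_i,(c+1)P_i)$ with $n\equiv2^i\pmod{2^{i+1}}$ spell the residue of $c$ modulo $P_{i+1}/P_i$ in binary, padded with zeros.
\end{itemize}
There are $P_i/2^{i+1}$ such places, which is enough, and different $i$ use disjoint sets of places. Thus $Y_j$ is non-empty and invariant under $f^{qP_{j+1}}$. Let $K_j$ be the union of the \emph{pieces} $f^rY_j$, $r\in\Z/qP_{j+1}\Z$.

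The itinerary of $x\in f^rY_j$ on $[-qP_j,qP_j]$ determines $r$. Indeed, its zeroth entry gives $r$ modulo $qP_0$. Once $r$ is known modulo $qP_i$, we can locate the current block of length $P_i$ and read off $r$ modulo $qP_{i+1}$. By (H1), distinct pieces are at distance at least $e^{-CP_j}$. Setting $r_j=r\bmod P_{j+1}$ on $f^rY_j$, we get (i), and (ii) for large $b$.

To prove (iii), let $z_n\in K_j$ be a nearest point to $f^nx$, $|n|\le T$. Fix a large integer $n_0$. If $b$ is large enough, then $fz_n$ and $z_{n+1}$ lie in the same piece and have the same itinerary on $[-n_0,n_0]$. Form the itinerary whose $n$th entry is the zeroth entry of $z_n$ for $|n|\le T$, and which continues with the future of $z_T$ and the past of $z_{-T}$. It defines a point $z\in H$. Membership in a piece is a separate condition on each entry of the itinerary, so $z\in K_j$. The points $f^nz$ and $z_n$ have the same itinerary on $[-n_0,n_0]$. Hence $\dist(f^nx,f^nz)\le\e_0$ for $|n|\le T$ if $n_0$ and $b$ are large, and (H2) applies.
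\end{proof}

We extend $r_j$ to the set $\{d_j\le e^{-bP_j}\}$ by taking its value at any point of $K_j$ within distance $e^{-bP_j}$. This is well defined by (ii). Let $K=\bigcap K_j$.

\subsection{Construction of the cocycle}

\begin{proposition}\label{pot}
Let $P_j$ be as in Lemma \ref{counter}. Let $N_j\le P_j$ be powers of $2$ with $N_0=1$ and $N_{j+1}\ge2N_j$. Suppose that $\ph(t)=o(t)$ and
\begin{equation}\label{summable}
\sum_j\ph(cP_j)/N_j<\infty\quad\text{for every }c\ge1.
\end{equation}
Then there is a $\ph$-continuous function $U:X\to\R$ such that the cocycle
$$
\A_x=\begin{pmatrix}U(x)&-1\\1&0\end{pmatrix}
$$
has the following properties.
\begin{itemize}
\item[(1)] $\la_+(\A,\mu)\ge1$ for every ergodic measure $\mu$ on $K$.
\item[(2)] If $p=f^kp$ and $k<P_J$, then on the orbit of $p$ there is a function $\psi$ with $e^{-CN_J}\le\psi\le1$ and $\psi\circ f+\psi\circ f^{-1}=U\psi$. The constant $C$ does not depend on $p$, $k$ or $J$.
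\end{itemize}
\end{proposition}

\begin{proof}
We construct positive functions $\psi_j$ on $X$ and obtain $U$ as the limit of
$$
U_j=(\psi_j\circ f+\psi_j\circ f^{-1})/\psi_j.
$$
The construction depends on numbers $\e_j\ge0$ with $\sum\e_j\le1$, which are chosen in Step 4. The constants in Steps 1--3 depend neither on these numbers nor on $j$. Put
$$
\tau_j=3\sigma+\sum_{i>j}\e_i,\qquad\theta_j=\tau_jN_j,\qquad E_j=2\cosh\theta_j,\qquad M_j=N_{j+1}/N_j.
$$
Then $4e^{\sigma N_j}\le E_j\le e^{CN_j}$.

\medskip
\noindent{\bf Step 1. Profiles.}
The sequence
$$
u_j(i)=\frac{\sinh((M_j-i)\theta_j)}{\sinh(M_j\theta_j)}
$$
solves $u(i+1)+u(i-1)=E_ju(i)$ with $u(0)=1$ and $u(M_j)=0$. Define non-negative functions $\beta_j$ on $\{0,\dots,N_j\}$ by $\beta_0(0)=1$, $\beta_0(1)=0$, and
\begin{equation}\label{beta}
\beta_{j+1}(iN_j+r)=u_j(i)\beta_j(r)+u_j(i+1)\beta_j(N_j-r)
\end{equation}
for $0\le i<M_j$ and $0\le r\le N_j$. Then $\beta_j(0)=1$ and $\beta_j(N_j)=0$. Let $\kappa_j=\beta_j(N_j-1)$. There are numbers $v_j(r)=v_j(N_j-r)$ such that
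\begin{equation}\label{eqbeta}
\beta_j(r+1)+\beta_j(r-1)=v_j(r)\beta_j(r)\quad\text{for }0<r<N_j.
\end{equation}
This follows by induction from \eqref{beta}, with $v_{j+1}(iN_j+r)=v_j(r)$ for $0<r<N_j$ and $v_{j+1}(iN_j)=2\beta_j(1)+\kappa_jE_j$ for $0<i<M_j$. By symmetry, $r\mapsto\beta_j(N_j-r)$ solves the same equation.

We have $\kappa_0=1$ and
$$
0<\kappa_{j+1}=\kappa_j\frac{\sinh\theta_j}{\sinh(M_j\theta_j)}\le\kappa_je^{-\tau_j(N_{j+1}-N_j)}.
$$
Since $\tau_j$ is non-increasing and $\tau_{j-1}-\tau_j=\e_j$, it follows that
\begin{equation}\label{kappa}
\kappa_j\le e^{-\tau_{j-1}(N_j-1)}\quad\text{and}\quad\kappa_jE_j\le Ce^{-\e_jN_j}.
\end{equation}

\medskip
\noindent{\bf Step 2. Weights.}
Let $\rho_j=e^{-(b+6\sigma)P_j}$ and
$$
K_j^*=\{x\in K_j:\ r_j(x)\equiv0\bmod N_j,\ \ r_j(x)\not\equiv0\bmod N_{j+1}\}.
$$
Let $\zeta(x)$ equal $1$ if $\dist(x,K_j^*)\le\rho_j/2$, equal $0$ if $\dist(x,K^*_j)\ge\rho_j$, and depend affinely on this distance in between. Write $F=f^{N_j}$ and $w^\pm=w\circ F^{\pm1}$. The map
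$$
w\mapsto1-\zeta+\zeta\,\frac{w^++w^-}{E_j}
$$
is a contraction of the space of continuous functions from $X$ to $[0,1]$. It takes $L$-Lipschitz functions to $(2/\rho_j+L/2)$-Lipschitz ones. Thus its fixed point $w=w_j$ has $\Lip(w)\le4/\rho_j$. Also $w=1$ where $\zeta=0$, and
\begin{equation}\label{super}
w^++w^-\le E_jw,\quad\text{with equality where }\zeta=1.
\end{equation}
In particular, $w(x)\ge E_j^{-|i|}$ whenever $\zeta(F^ix)=0$. We claim that
\begin{equation}\label{wlow}
w\ge e^{-CN_{j+1}}\ \text{ on }X,\qquad w\ge e^{-CP_j}\ \text{ where }\zeta<1.
\end{equation}

While $\zeta$ stays positive along an $F$-orbit, $r_j$ is a multiple of $N_j$, increases by $N_j$ at each step, and avoids the multiples of $N_{j+1}$. Hence $\zeta(F^ix)=0$ for some $0\le i<M_j$, which gives the first bound. For the second we may assume that $0<\zeta(x)<1$. Then $d_j(x)>\rho_j/2$ by Lemma \ref{counter}(ii). By part (iii) of the lemma, $d_j(f^nx)>e^{-bP_j}$ for some $|n|\le CP_j$. Choose $i$ with $|iN_j|\le|n|$ and $|n-iN_j|<N_j$. Then $d_j(F^ix)>\rho_j$, and so $w(x)\ge E_j^{-|i|}\ge e^{-CP_j}$. This proves \eqref{wlow}.

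Now define
$$
R_j=\kappa_j(h-2),\quad\text{where }\ h=(w^++w^-)/w.
$$
By \eqref{super}, $0\le h\le E_j$, and $h(x)=h(y)$ if $\zeta(x)=\zeta(y)=1$. If instead $\zeta(x)<1$, then
$$
|h(x)-h(y)|\le\frac{(2e^{\sigma N_j}+E_j)\Lip(w)}{w(x)}\,\dist(x,y)\le e^{CP_j}\dist(x,y).
$$
Together with \eqref{kappa}, this gives a constant $c_0\ge1$ such that
\begin{equation}\label{R}
|R_j|\le Ce^{-\e_jN_j}\quad\text{and}\quad\Lip(R_j)\le e^{c_0P_j}.
\end{equation}

\medskip
\noindent{\bf Step 3. The functions $\psi_j$.}
Let $Z_j=\{d_j\le\rho_je^{3\sigma P_j}\}$. For $x\in Z_j$ and $|n|\le3P_j$, the value $r_j(f^nx)$ is defined and equals $r_j(x)+n$. Set $\psi_0=1$ and
\begin{equation}\label{psi}
\psi_{j+1}=\psi_j-\sum_{|i|<N_j}\beta_j(|i|)\,(1-w_j)\circ f^i.
\end{equation}
For $x\in Z_j$ let $r\in[0,N_j)$ be the residue of $r_j(x)$ modulo $N_j$. We show by induction that $0<\psi_j\le1$ on $X$ and
\begin{equation}\label{ind}
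\psi_j(x)=\beta_j(r)+\beta_j(N_j-r)\quad\text{for }x\in Z_j.
\end{equation}

This is clear for $j=0$. Assume it for $j$. The sum in \eqref{psi} vanishes where $d_j>\rho_je^{\sigma N_j}$, and in particular outside $Z_j$. On $Z_j$ only the terms with $i\equiv-r\pmod{N_j}$ can be non-zero. Hence
\begin{equation}\label{interp}
\psi_{j+1}(x)=\beta_j(r)\,w_j(f^{-r}x)+\beta_j(N_j-r)\,w_j(f^{N_j-r}x)\quad\text{for }x\in Z_j.
\end{equation}
By \eqref{wlow} we get $e^{-CN_{j+1}}\psi_j\le\psi_{j+1}\le\psi_j$ on $X$.

Next let $x\in Z_{j+1}$. Since $P_{j+1}\ge4P_j$, for $|n|\le N_{j+1}$ we have
$$
d_j(f^nx)\le d_{j+1}(f^nx)\le e^{-(b+2\sigma)P_{j+1}}\le\rho_j/2.
$$
Let $r'\in[0,N_{j+1})$ be the residue of $r_{j+1}(x)$ modulo $N_{j+1}$, and let $y=f^{-r'}x$. Then $\zeta(F^iy)=1$ for $0<i<M_j$, and $\zeta(F^iy)=0$ for $i=0$ and $i=M_j$. So the sequence $w_j(F^iy)$ solves the same recurrence as $u_j$, with both boundary values equal to $1$. Therefore $w_j(F^iy)=u_j(i)+u_j(M_j-i)$. Substituting into \eqref{interp} and using \eqref{beta}, we obtain \eqref{ind} for $j+1$. This completes the induction, which also gives
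\begin{equation}\label{psilow}
e^{-CN_j}\le\psi_j\le1.
\end{equation}

We now check that
\begin{equation}\label{diff}
U_{j+1}-U_j=R_j\quad\text{on }X.
\end{equation}
If $d_j(x)>\rho_je^{2\sigma P_j}$, both sides vanish at $x$. Otherwise $x$ and $f^{\pm1}x$ lie in $Z_j$, and we can use \eqref{ind} and \eqref{interp}. If $r\ne0$, then $U_{j+1}(x)=U_j(x)=v_j(r)$ by \eqref{eqbeta}, and $R_j(x)=0$ because $w_j=1$ at $x$ and $F^{\pm1}x$. If $r=0$, then
$$
U_j(x)=2\beta_j(1)+2\kappa_j\quad\text{and}\quad U_{j+1}(x)=2\beta_j(1)+\kappa_jh(x).
$$
This proves \eqref{diff}.

\medskip
\noindent{\bf Step 4. The modulus of continuity.}
Put $\e_j=(\ph(2c_0P_j)+j)/N_j$ for $j\ge j_0$, and $\e_j=0$ for $j<j_0$. By \eqref{summable} and the bound $N_j\ge2^j$, we have $\sum\e_j\le1$ if $j_0$ is large. By \eqref{R} and \eqref{diff}, the functions $U_j$ converge uniformly to $U=2+\sum R_j$. If $\dist(x,y)\le e^{-t}$, then
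$$
|U(x)-U(y)|\le\sum_{2c_0P_j<t}e^{c_0P_j-t}+C\sum_{2c_0P_j\ge t}e^{-j-\ph(t)}
\le C\big(e^{-t/2}+e^{-\ph(t)}\big).
$$
Since $\ph(t)=o(t)$, the function $U$ is $\ph$-continuous.

\medskip
\noindent{\bf Step 5. The exponents.}
Let $p=f^kp$ with $k<P_J$, and let $j\ge J$. The orbit of $p$ does not meet $Z_j$, since otherwise $k\equiv0\pmod{P_{j+1}}$. Hence $R_j=0$ on the orbit. So $U=U_J$ there, and (2) follows from \eqref{psilow} with $\psi=\psi_J$.

To prove (1), let $x\in K$ satisfy $r_j(x)\equiv0\pmod{N_j}$, and put $n=N_j-1$. For $1\le r\le n$ and $i\ge j$, the value $r_i(f^rx)$ is not divisible by $N_i$. Thus $R_i(f^rx)=0$ and $U(f^rx)=v_j(r)$. By \eqref{eqbeta}, the matrix $\A^n_{fx}$ sends $(\beta_j(1),1)$ to $(0,\kappa_j)$. A matrix in $SL(2,\R)$ has the same norm as its inverse, so
$$
\|\A^n_{fx}\|\ge1/\kappa_j\ge e^{3n}.
$$
Since $\A$ is bounded, there is $0<\eta<1$, independent of $j$ and $x$, such that $\|\A^n_{f^{s+1}x}\|\ge e^{2n}$ for $0\le s\le\eta n$. The values of $r_j$ are uniformly distributed under any invariant measure $\mu$ on $K$. Hence $\mu\{y:\|\A^n_y\|\ge e^{2n}\}\ge\eta$. For ergodic $\mu$ the functions $n^{-1}\log\|\A^n_y\|$ converge in measure to $\la_+(\A,\mu)$, and (1) follows.
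\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{base}}

\subsection{Proof of Theorem \ref{sharp}}
We apply Proposition \ref{pot} and take any ergodic measure $\mu$ on $K$. It is hyperbolic because $K\subset H$. For $p=f^kp$, the matrix $\A^k_p$ has determinant $1$ and fixes the vector $(\psi(p),\psi(f^{-1}p))$, so it is unipotent. It remains to choose $P_j$ and $N_j$, and to estimate the norms in case (b). In both cases $\ph(t)=o(t)$.

\medskip
\noindent{\bf Case (a).}
Let $P_{j+1}=P_j2^{P_j/2^{j+1}}$, and let $N_j=P_j$ for $j\ge1$. Since $P_j\ge4^{j+1}$, we have $P_{j+1}\ge2^{\sqrt{P_j}}$, and so $P_{j+2}\ge2^{P_j}$ for large $j$. Thus there is $j_1$ with $P_{j_1+2i}\ge T_i$ for all $i$. As $\ph$ is regular and \eqref{T} fails, $\sum\alpha(P_j)<\infty$. Finally $\ph(cP_j)/N_j\le c\,\alpha(P_j)$ for large $j$, which gives \eqref{summable}.

\medskip
\noindent{\bf Case (b).}
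Choose $s_0=1$ and $s_{j+1}\in\{s_j,2s_j\}$ so that $s_j\to\infty$ and $\sum s_j\alpha(4^j)<\infty$. Let $P_j=4^{j+1}$ and $N_j=4^j/s_j$. For $c=4^{i-1}$ with $i\ge1$,
$$
\ph(cP_j)/N_j=4^is_j\,\alpha(4^{j+i})\le4^is_{j+i}\,\alpha(4^{j+i}),
$$
which gives \eqref{summable}. Let $p=f^kp$ with $P_{J-1}\le k<P_J$, so that $N_J\le k/s_J$. On the orbit of $p$ put
$$
L_x=\begin{pmatrix}\psi(x)&0\\\psi(f^{-1}x)&1/\psi(x)\end{pmatrix}.
$$
We have $\|L_x^{\pm1}\|\le e^{CN_J}$, and the matrices $L_{fx}^{-1}\A_xL_x$ are upper triangular and unipotent. Hence
$$
1\le\|\A^k_p\|\le ke^{CN_J}\le ke^{Ck/s_J}.
$$
Since $s_J\to\infty$ as $k\to\infty$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{base}}
Let $f$ be a hyperbolic automorphism of $\T^2$, and let $U$, $\A$ and $\mu$ be as in case (a) above. We realize $\A$ as the normal derivative of a diffeomorphism along an invariant torus, and use a nonlinear term of constant sign to exclude other periodic orbits.

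\medskip
\noindent{\bf The nonlinear term.}
Let $\omega(r)=\sup\{|U(x)-U(x')|:\dist(x,x')\le r\}$. This function is continuous, non-decreasing and subadditive. It is positive for $r>0$, because $U$ is not constant. Let $\eta$ be a smooth probability density supported in the unit disc of $\R^2$. For $x\in\T^2$ and $y\in\R$ put
$$
G(x,y)=y\int U(x+y\xi)\,\eta(\xi)\,d\xi+3\int_0^{|y|}\omega(r)\,dr.
$$
The partial derivatives of the first term with respect to $x$ and $y$ are
$$
-\int U(x+y\xi)\,\nabla\eta(\xi)\,d\xi\quad\text{and}\quad
\int U(x+y\xi)\,\big(\eta-\operatorname{div}(\xi\eta)\big)(\xi)\,d\xi.
$$
For smooth $U$ this is integration by parts, and the general case follows by uniform approximation. So $G$ is $C^1$ and $DG$ has modulus of continuity at most $C\omega$. In particular $G$ is $C^{1+\ph}$. At $y=0$ we have $G=0$, $\partial_xG=0$ and $\partial_yG=U(x)$. Subadditivity gives $\int_0^{|y|}\omega\ge\frac12|y|\,\omega(|y|)$, and hence
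$$
G(x,y)-U(x)y\ge\tfrac12|y|\,\omega(|y|)>0\quad\text{for }y\ne0.
$$

Let $G_0(y)=y^2+c$, with $c$ so large that $G_0(y)>U(x)y$ and $G_0(y)\ge2y+1$ for all $x$ and $y$. Take a smooth compactly supported function $\zeta:\R\to[0,1]$ equal to $1$ near $0$, and set
$$
\tilde G(x,y,z)=G_0(y)+\zeta(y)\,\zeta(z/R)\,\big(G(x,y)-G_0(y)\big),
$$
where $R$ is so large that $|\partial_z\tilde G|\le1/2$. Then
\begin{equation}\label{sign}
\tilde G(x,y,z)\ge U(x)y,\quad\text{with strict inequality if }y\ne0,
\end{equation}
and
$$
F(x,y,z)=\big(fx,\ \tilde G(x,y,z)-z,\ y\big)
$$
is a $C^{1+\ph}$ diffeomorphism of $\T^2\times\R^2$. The torus $\T^2\times\{0\}$ is invariant, and on it $DF=Df\oplus\A$. Since the exponents of $\A$ are $\pm\la_+(\A,\mu)\ne0$, the ergodic measure $\mu\times\delta_0$ is hyperbolic for $F$.

\medskip
\noindent{\bf Periodic orbits.}
A periodic orbit of $F$ has the form $(f^np,y_n,y_{n-1})$, where $p$ is periodic for $f$. Let $\psi_n=\psi(f^np)>0$ be given by Proposition \ref{pot}(2). Summing over a period of the orbit of $F$, we get
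$$
\sum_n\psi_n\big(y_{n+1}+y_{n-1}-U(f^np)y_n\big)
=\sum_ny_n\big(\psi_{n+1}+\psi_{n-1}-U(f^np)\psi_n\big)=0.
$$
By \eqref{sign} each term on the left is non-negative, and it is positive unless $y_n=0$. So the orbit lies in $\T^2\times\{0\}$. It is not hyperbolic, because the return matrix of $\A$ is unipotent.

\medskip
\noindent{\bf Compactification.}
Outside a compact set $F=f\times h$, where $h(y,z)=(G_0(y)-z,y)$. The smooth diffeomorphism $h$ preserves orientation and increases $y-z$ by $G_0(y)-2y\ge1$. Hence it generates a free and properly discontinuous action of $\Z$ on $\R^2$. The quotient is an orientable surface with fundamental group $\Z$, so it is diffeomorphic to a cylinder. Lifting this diffeomorphism gives a smooth conjugacy between $h$ and a translation of the plane.

A translation extends to a M\"obius transformation of $S^2$ that fixes $\infty$ and has derivative $\Id$ there. So in the new coordinates $F$ extends to a $C^{1+\ph}$ diffeomorphism of $\T^2\times S^2$. The only additional periodic points lie in $\T^2\times\{\infty\}$, and they are not hyperbolic. \qed

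\end{document}
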